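\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sump}{\sideset{}{'}\sum}

\title[A lower bound of optimal order]{A lower bound of optimal order for\\
eigenvalues of a clamped plate problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any open set of finite volume in $\R^n$, the mean of the first $k$ eigenvalues of the clamped plate exceeds the bound of Levine and Protter by an explicit term of order $k^{3/n}$ depending only on the volume. This order is optimal; the correction of Cheng and Wei and its later refinements have order $k^{2/n}$. We also determine the excess of every open set up to dimensional constants, and we prove that the best coefficient of $k^{3/n}$ has a limit and that asymptotically optimal sets converge to a ball.
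\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be an open set of volume $0<V=V(\Omega)<\infty$. With $B_n$ the volume of the unit ball, put
\[
R_k=2\pi\Big(\frac{k}{B_nV}\Big)^{1/n},\qquad r=\Big(\frac{V}{B_n}\Big)^{1/n}.
\]
The model for our subject is the \emph{Dirichlet eigenvalue problem of the Laplacian},
\begin{equation}
\Delta u=-\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Weyl's law states that $\lambda_k\sim R_k^2$. P\'olya \cite{Po} proved $\lambda_k\ge R_k^2$ for tiling domains and conjectured it in general. A recent preprint of Tang and Wang \cite{TW} establishes it for bounded simply connected planar domains. For every $\Omega$, Li and Yau \cite{LY} (see also Berezin \cite{Be}) obtained the averaged inequality
\begin{equation}\label{LY}
\frac1k\sum_{j=1}^k\lambda_j\ge\frac{n}{n+2}R_k^2 .
\end{equation}
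Melas \cite{M} added $c_nV/I$ to the right side, where $I=\min_a\int_\Omega|x-a|^2dx$ is the moment of inertia. For regular domains the true correction has the larger order $k^{1/n}$. Corrections of this order, or nearly so, are known under geometric hypotheses \cite{KVW,FL1,FL2}, and Weidl \cite{W} found their analogue for Riesz means of order at least $3/2$. As for corrections involving only the volume, Frank, Larson and Pfeiffer \cite{FLP} obtained an exponentially small one, and Wang and Xie \cite{WX} obtained $c_nV^{-2/n}$ for bounded sets.

This paper concerns the \emph{clamped plate problem}
\begin{equation}
\Delta^2u=\Gamma u\ \text{ in }\Omega,\qquad u=\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega,
\end{equation}
defined by the form $\int|\Delta u|^2$ on $H_0^2(\Omega)$. We list its eigenvalues $0<\Gamma_1\le\Gamma_2\le\cdots$ with multiplicity. By the work of Agmon \cite{Ag} and Pleijel \cite{Pl}, $\Gamma_k\sim R_k^4$. Levine and Protter \cite{LP} showed that the \emph{excess}
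\[
E_k=E_k(\Omega)=\frac1k\sum_{j=1}^k\Gamma_j-\frac{n}{n+4}R_k^4
\]
is nonnegative. For bounded domains, Cheng and Wei \cite{CW1} strengthened this to
\begin{equation}\label{CW}
\begin{aligned}
E_k\ge{}&\Big(\frac1{12(n+4)}-\frac1{1152n(n+2)(n+4)}\Big)\frac VI\,R_k^2\\
&+\Big(\frac1{576n(n+4)}-\frac1{27648n^2(n+2)(n+4)}\Big)\Big(\frac VI\Big)^2 .
\end{aligned}
\end{equation}
Refinements appear in \cite{CW2,YY,JX1,JX2,JL}. All of them follow Melas in estimating $\sum_{j\le k}\Gamma_j=\int|z|^4h(z)\,dz$, where $h$ is the Fourier density of the first $k$ eigenfunctions, by means of the properties
\begin{equation}\label{melas}
0\le h\le(2\pi)^{-n}V,\qquad|\nabla h|\le2(2\pi)^{-n}\sqrt{VI},\qquad\int_{\R^n}h=k .
\end{equation}
The resulting corrections are $O(k^{2/n})$, whereas the boundary term in the asymptotics of $E_k$ has order $k^{3/n}$ (see \cite{BPS}). We prove that this larger order is present for every open set.

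\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$, $n\ge2$, be an open set of finite volume. For every $k\ge1$,
\begin{equation}\label{main}
\frac1k\sum_{j=1}^k\Gamma_j\ge\frac{n}{n+4}\frac{16\pi^4}{(B_nV)^{4/n}}\,k^{4/n}
+\frac{8\pi^3}{3B_n^{2/n}V^{4/n}}\,k^{3/n}.
\end{equation}
Equivalently, $E_k\ge R_k^3/(3r)$.
\end{theorem}

The next statement shows that \eqref{main} is stronger, for each bounded domain and each $k$, than any bound that follows from \eqref{melas}. In particular it implies \eqref{CW}.

\begin{proposition}
For every bounded $\Omega$ and every $k$, some function $h$ satisfies \eqref{melas} and
\[
\frac1k\int_{\R^n}|z|^4h\,dz-\frac n{n+4}R_k^4\le\frac{n+2}{12}\,\frac{R_k^2}{r^2}<\frac{R_k^3}{4r}.
\]
\end{proposition}

The size of the excess on a given set is governed by the quantity
\[
W(\Omega,R)=\inf_{u\in C_0^\infty(\Omega)}\int_\Omega\big((1-u)^2+R^{-2}|\nabla u|^2+R^{-4}(\Delta u)^2\big)dx,
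\]
which tends to $0$ as $R\to\infty$. From now on $c$ and $C$ denote positive constants depending only on $n$.

\begin{theorem}\label{T2}
For every open set $\Omega\subset\R^n$ of finite volume,
\begin{equation}\label{two}
c\,\frac{W(\Omega,R_k)}{V}R_k^4\le E_k\le C\,\frac{W(\Omega,R_k)}{V}R_k^4 .
\end{equation}
The left inequality holds for all $k$. The right one holds whenever $W(\Omega,R_k)\le cV$, hence for all large $k$.
\end{theorem}

\begin{corollary}
Let $V_k$ be the volume of $\{x\in\Omega:\dist(x,\partial\Omega)<1/R_k\}$. If $n=2$ or $3$, then
\begin{equation}\label{layer}
c\,\frac{V_k}{V}R_k^4\le E_k\le C\,\frac{V_k}{V}R_k^4,
\end{equation}
on the left for all $k$ and on the right whenever $V_k\le cV$. The right inequality is valid for every $n\ge2$.
\end{corollary}

Upper bounds of this type are known \cite{CW2,BPS}; the new point is the matching lower bound, with no assumption on $\partial\Omega$. It cannot extend to $n\ge4$, where deleting finitely many points does not change the spectrum. For a ball, $V_k/V\le n/(R_kr)$. Thus the scale invariant ratio
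\[
s_k(\Omega)=rE_k(\Omega)/R_k^3
\]
is bounded for a ball, and the exponent $3/n$ in \eqref{main} cannot be increased. Our last theorem concerns the best coefficient.

\begin{theorem}\label{T3}
The limit $\sigma_n=\lim_{k\to\infty}\inf_\Omega s_k(\Omega)$ exists, the infimum being over all open sets of finite volume in $\R^n$, and $1/3\le\sigma_n<\infty$. If the sets $\Omega_k$ have a common volume and $s_k(\Omega_k)\to\sigma_n$, then suitable translates of $\Omega_k$ converge in measure to a ball.
\end{theorem}

\begin{remark}
For Riesz means of the Dirichlet Laplacian, convergence of optimal sets to a ball is stated as a conjecture in \cite{FL1} and is known in the class of convex sets \cite{La,FL2}. Theorem \ref{T3} needs no convexity or regularity. We do not compute $\sigma_n$, and we do not claim that $s_k$ of the ball itself tends to $\sigma_n$.
\end{remark}

\begin{remark}\label{Rlap}
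The proof of Theorem \ref{T1} also improves \eqref{LY}: for all $\Omega$ and $k$,
\begin{equation}\label{lap}
\frac1k\sum_{j=1}^k\lambda_j\ge\frac n{n+2}R_k^2+\frac{n+4}{6(n+2)}\,\frac{R_k}{r}.
\end{equation}
\end{remark}

\begin{remark}
For bounded simply connected planar domains, \cite{TW} and the inequality $\Gamma_j\ge\lambda_j^2$ give $E_k\ge8(3k+1)/(3r^4)$. In the plane \eqref{main} reads $E_k\ge8k^{3/2}/(3r^4)$, which is the stronger bound exactly when $k\ge10$.
\end{remark}

\section{Proof of results}

Functions on $\Omega$ are extended by zero, $\chi$ is the indicator function of $\Omega$, $\|\cdot\|$ is the norm of $L^2(\R^n)$, and $\widehat f(\xi)=(2\pi)^{-n/2}\int f(x)e^{-ix\cdot\xi}dx$. We fix a real orthonormal basis of eigenfunctions $u_j$ and write $\sum'$ for the finite sum over those $j$ with $\Gamma_j<1$. We also fix a smooth function $\beta:\R\to[0,1]$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Put
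\[
M=\frac{B_n}{(2\pi)^n},\qquad L=\frac{4M}{n+4},\qquad D(\Omega)=LV-\sump(1-\Gamma_j).
\]
Then $k=MVR_k^n$. All our statements are invariant under dilation, so we may arrange $R_k=1$ when convenient. In that case
\begin{equation}\label{ED}
k=MV,\qquad kE_k=LV+\sum_{j=1}^k(\Gamma_j-1)\ge D(\Omega).
\end{equation}

The key lemma starts from the decomposition of $D(\Omega)$ into two nonnegative terms that underlies \cite{Be,LY} and is made explicit in \cite{FLP}. We show that the two terms cannot both be small, because they come from two pieces of the same function $\widehat\chi$. This way of combining them is modelled on the argument of Nussbaum and Szko\l a \cite{NS} in quantum hypothesis testing; see \cite{CL} for a version with harmonic means.

\begin{lemma}\label{L1}
With $\kappa=\frac{n(n+4)}{2(n+2)}$, we have
\begin{equation}\label{heat}
D(\Omega)\ge L\int_0^1\!\int_{\R^n}\big(1-e^{-\kappa\theta(1-\theta)|\zeta|^2}\big)|\widehat\chi(\zeta)|^2d\zeta\,d\theta
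\ge c\int_{\R^n}\min\{1,|\zeta|^2\}|\widehat\chi(\zeta)|^2d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $a(\xi)=(|\xi|^4-1)_+$, $b(\xi)=(1-|\xi|^4)_+$ and $h=\sum'|\widehat u_j|^2$. Since $(2\pi)^{-n}\int b=L$ and $\sum'(1-\Gamma_j)=\int(b-a)h$,
\[
D(\Omega)=\int ah+\int b\,\big((2\pi)^{-n}V-h\big).
\]
Split the truncated plane wave $(2\pi)^{-n/2}e^{ix\cdot\xi}\chi$ as $f_\xi+g_\xi$, where $f_\xi=\sum'\overline{\widehat u_j(\xi)}\,u_j$ is its orthogonal projection onto the span of the $u_j$ with $\Gamma_j<1$. Then $\|g_\xi\|^2=(2\pi)^{-n}V-h(\xi)$. The $\widehat u_j$ are orthonormal, so $\int|\widehat f_\xi(\eta)|^2d\xi=h(\eta)$. Therefore
\begin{equation}\label{id}
D(\Omega)=\iint\big(a(\eta)|\widehat f_\xi(\eta)|^2+b(\xi)|\widehat g_\xi(\eta)|^2\big)d\eta\,d\xi .
\end{equation}
For $x,y\ge0$ write $[x,y]=xy/(x+y)$, with $[0,0]=0$. We have $x|z|^2+y|w|^2\ge[x,y]\,|z+w|^2$ for complex $z,w$, and $\widehat f_\xi(\eta)+\widehat g_\xi(\eta)=(2\pi)^{-n/2}\widehat\chi(\eta-\xi)$. Hence
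\begin{equation}\label{K}
D(\Omega)\ge(2\pi)^{-n}\int K(\zeta)|\widehat\chi(\zeta)|^2d\zeta,\qquad K(\zeta)=\int[a(\xi+\zeta),b(\xi)]\,d\xi .
\end{equation}

To estimate the radial function $K$, we use the identity
\[
\int_0^1\big((1-\theta)s+\theta t\big)_+d\theta=\tfrac12\big(s_++t_+-[s_+,t_-]-[s_-,t_+]\big),\qquad s,t\in\R,
\]
which is checked by considering the signs of $s$ and $t$. Take $s=1-|\xi|^4$, $t=1-|\xi+\zeta|^4$ and integrate in $\xi$:
\[
\int b-K(\zeta)=\int_0^1\!\int\big(1-(1-\theta)|\xi|^4-\theta|\xi+\zeta|^4\big)_+d\xi\,d\theta .
\]
By convexity of the square,
\[
(1-\theta)|\xi|^4+\theta|\xi+\zeta|^4\ge\big(|\xi+\theta\zeta|^2+m\big)^2,\qquad m=\theta(1-\theta)|\zeta|^2 .
\]
So the inner integral is at most $\Phi(m)=\int(1-(|z|^2+m)^2)_+dz$, which vanishes for $m\ge1$. For $m<1$, the substitution $|z|^2=(1-m)v$ gives
\begin{align*}
\Phi(m)&=\frac{nB_n}2(1-m)^{\frac n2+1}\int_0^1\big(1-v^2+m(1-v)^2\big)v^{\frac n2-1}dv\\
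&=\Phi(0)(1-m)^{\frac n2+1}\Big(1+\frac{2m}{n+2}\Big)\le\Phi(0)e^{-\kappa m},
\end{align*}
because $\kappa=\frac{n+2}2-\frac2{n+2}$. As $\Phi(0)=\int b=(2\pi)^nL$, \eqref{K} yields the first inequality in \eqref{heat}. The second follows by restricting $\theta$ to $[1/4,3/4]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $R_k=1$, so that $r=2((n/2)!)^{2/n}k^{1/n}$. We first claim that
\begin{equation}\label{r0}
r\ge r_0:=\frac{n+4}3 .
\end{equation}
It suffices to show $m!\ge((m+2)/3)^m$ for $m=n/2$. This is true for $m=1,\frac32,2$. When $m\ge\frac32$ is increased by $1$, the right side is multiplied by
\[
\frac{(m+2)^2}{3(m+3)}\Big(1+\frac1{m+2}\Big)^{m+2}<\frac{e(m+2)^2}{3(m+3)}<m+1,
\]
and \eqref{r0} follows by induction.

Let $q_\Omega(t)=1-V^{-1}\langle\chi,e^{t\Delta}\chi\rangle$. By \eqref{ED} and Lemma \ref{L1},
\begin{equation}\label{Eq}
E_k\ge\frac4{n+4}\int_0^1q_\Omega\big(\kappa\theta(1-\theta)\big)d\theta .
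\end{equation}
The Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, applied to the Gaussian kernel, says that $q_\Omega$ does not increase if $\Omega$ is replaced by a ball of radius $r$. Let $F_n(s)$ be the proportion of the unit ball of $\R^n$ on which $|x_1|<s$. Two balls of radius $r$ whose centers are at distance $d$ overlap in the proportion $1-F_n(d/2r)$. Hence, if $Z$ is a standard Gaussian vector in $\R^n$,
\[
q_\Omega(t)\ge\Ex F_n\big(\sqrt{t/2}\,|Z|/r\big).
\]
The derivative $F_n'(s)$ is proportional to $(1-s^2)_+^{(n-1)/2}$. Thus $F_n'/F_2'$ is nonincreasing on $[0,1)$, and so $F_n\ge F_2$. Moreover $F_2$ is nondecreasing and concave, $F_2(0)=0$, and $F_2(s)\ge\frac4\pi(s-s^3/3)$ for all $s\ge0$. Since
\[
\frac{\kappa}{2r_0^2}=\frac{9n}{4(n+2)(n+4)}\ge\frac3{8n},
\]
we obtain
\[
q_\Omega\big(\kappa\theta(1-\theta)\big)\ge\frac{r_0}r\,\Ex F_2\big(\gamma\sqrt{|Z|^2/n}\,\big),\qquad\gamma^2=\tfrac38\theta(1-\theta).
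\]
Now $|Z|^2/n$ is the mean of the $n$ variables $(Z_i^2+Z_{i+1}^2)/2$, with indices modulo $n$, and each of them has the law of a standard exponential variable $X$. The function $y\mapsto F_2(\gamma\sqrt y)$ is concave, so the last expectation is at least
\[
\Ex F_2(\gamma\sqrt X)\ge\frac4\pi\Big(\frac{\sqrt\pi}2\gamma-\frac{\sqrt\pi}4\gamma^3\Big).
\]
The integrals of $(\theta(1-\theta))^{1/2}$ and $(\theta(1-\theta))^{3/2}$ over $[0,1]$ are $\pi/8$ and $3\pi/128$. Consequently
\begin{equation}\label{q}
\int_0^1q_\Omega\big(\kappa\theta(1-\theta)\big)d\theta\ge\frac{r_0}{4r}\sqrt{\frac{3\pi}8}\Big(1-\frac9{256}\Big)>\frac{n+4}{12r}.
\end{equation}
Together with \eqref{Eq}, this gives $E_k\ge1/(3r)$.
\end{proof}

For the Laplacian, replace $|\xi|^4$ by $|\xi|^2$ and $L$ by $2M/(n+2)$. The convexity step in Lemma \ref{L1} becomes an identity, and $\Phi(m)=\Phi(0)(1-m)_+^{n/2+1}\le\Phi(0)e^{-\kappa m}$. Thus \eqref{Eq} holds for the excess in \eqref{LY} with the factor $2/(n+2)$, and \eqref{q} proves \eqref{lap}.

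\begin{proof}[Proof of the Proposition]
Assume $R_k=1$ and put $\delta=\frac1{2r}\sqrt{(n+2)/n}$. Since balls minimize the moment of inertia, $I\ge\frac n{n+2}Vr^2$, that is, $\delta\ge\frac12\sqrt{V/I}$. By \eqref{r0}, $(n+2)\delta<2.13$. Let $S$ be uniformly distributed on $[1-(1-\alpha)\delta,\,1+\alpha\delta]$. For $\alpha=1/2$ we have $\Ex S^n\ge1$ by Jensen's inequality. For $\alpha=1/4$ we have
\[
\Ex S^n\le\Ex e^{n(S-1)}\le e^{-n\delta/4+n^2\delta^2/24}\le1 .
\]
Choose $\alpha\in[1/4,1/2]$ with $\Ex S^n=1$. Then $h(z)=(2\pi)^{-n}V\,\mathbb P(S>|z|)$ satisfies \eqref{melas}, and
\[
\frac1k\int|z|^4h\,dz-\frac n{n+4}=n\,\Ex\int_1^S(t^4-1)t^{n-1}dt .
\]
We have $|t^4-1|t^{n-1}\le4|t-1|\max\{1,t\}^{n+2}$ and $(1+\delta/2)^{n+2}<3$. So the right side is at most
\[
\tfrac23n\delta^2\big((1-\alpha)^3+3\alpha^3\big)\le\frac{n\delta^2}3=\frac{n+2}{12r^2},
\]
and this is less than $1/(4r)$ by \eqref{r0}.
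\end{proof}

Two lemmas prepare the upper bound in Theorem \ref{T2}. The first is a form of the averaged variational principle (compare \cite{BPS}); it does not assume $R_k=1$.

\begin{lemma}\label{L2}
Let $\phi,v_1,\dots,v_N\in H_0^2(\Omega)$ be real, where $N\ge0$, and let $0<\rho\le2$. Suppose that $\|\phi f\|^2+\sum_i|\langle f,v_i\rangle|^2\le\|f\|^2$ for all $f\in L^2(\Omega)$, and that $M\rho^n\|\phi\|^2+\sum_i\|v_i\|^2=k$. Then
\[
kE_k\le L(V-\|\phi\|^2)+\sum_i\big(\|\Delta v_i\|^2-\|v_i\|^2\big)+C\big((\rho-1)^2\|\phi\|^2+\|\nabla\phi\|^2+\|\Delta\phi\|^2\big).
\]
\end{lemma}

\begin{proof}
The numbers $m_j=\sum_i|\langle u_j,v_i\rangle|^2+\int_{|\xi|<\rho}|\widehat{\phi u_j}|^2d\xi$ lie in $[0,1]$ and have sum $k$. Hence
\[
\sum_{j=1}^k\Gamma_j\le\sum_{j=1}^\infty m_j\Gamma_j=\sum_i\|\Delta v_i\|^2+(2\pi)^{-n}\int_{|\xi|<\rho}\|\Delta(\phi e^{ix\cdot\xi})\|^2d\xi ,
\]
where
\[
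\|\Delta(\phi e^{ix\cdot\xi})\|^2=|\xi|^4\|\phi\|^2+2|\xi|^2\|\nabla\phi\|^2+4\|\xi\cdot\nabla\phi\|^2+\|\Delta\phi\|^2 .
\]
The function $G(t)=M(\frac n{n+4}t^{n+4}-t^n)$ has its minimum $-L$ on $[0,\infty)$ at $t=1$. Subtracting $k$ from both sides, we get
\[
kE_k+VG(R_k)\le\sum_i\big(\|\Delta v_i\|^2-\|v_i\|^2\big)+G(\rho)\|\phi\|^2+C\big(\|\nabla\phi\|^2+\|\Delta\phi\|^2\big).
\]
It remains to use $G(R_k)\ge-L$ and $G(\rho)\le-L+C(\rho-1)^2$.
\end{proof}

For real $u\in H^2(\R^n)$ put $\mathcal E(u)=\|\chi-u\|^2+\|\nabla u\|^2+\|\Delta u\|^2$. The second lemma adapts the smooth truncation of potentials, due to Maz'ya (see \cite[Section 3.3]{AH}).

\begin{lemma}\label{L3}
For each real $u\in C_0^\infty(\Omega)$ there is $\phi\in H_0^2(\Omega)$ such that $0\le\phi\le1$ and
\[
V-\|\phi\|^2+\|\nabla\phi\|^2+\|\Delta\phi\|^2\le C\mathcal E(u).
\]
\end{lemma}

\begin{proof}
Let $g=e^\Delta\chi$ and $f=(1-\Delta)(g-u)\in L^2\cap L^\infty$. Write $g-u=e^\Delta(\chi-u)-(1-e^\Delta)u$. Since $(1+s)e^{-s}\le1$ and $(1+s)(1-e^{-s})\le2s$ for $s\ge0$, we have $\|f\|\le\|\chi-u\|+2\|\Delta u\|$.

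The kernel of $(1-\Delta)^{-1}$ is positive, and it is integrable together with its gradient. Therefore $w=(1-\Delta)^{-1}|f|$ lies in $H^2\cap W^{1,\infty}$ and $w\ge|g-u|$. The function $z=g-w$ satisfies $z\le\min\{1,u\}$. Also $\|(1-\Delta)(z-u)\|\le2\|f\|$, so $\mathcal E(z)\le C\mathcal E(u)$. The field $|\nabla z|^2\nabla z/(2-z)$ belongs to $W^{1,1}(\R^n)$, so its divergence has integral zero. Using $\|\nabla^2z\|=\|\Delta z\|$, we find
\[
Y:=\int\frac{|\nabla z|^4}{(2-z)^2}=-\int\frac{|\nabla z|^2\Delta z+2\nabla^2z(\nabla z,\nabla z)}{2-z}\le3\|\Delta z\|\,Y^{1/2}.
\]
Thus $Y\le9\|\Delta z\|^2$.

Take $\phi=\beta(z)$. It vanishes outside the support of $u$, and $2-z\le2$ wherever $\beta''(z)\ne0$. The chain rule gives $\phi\in H_0^2(\Omega)$ and $\|\nabla\phi\|^2+\|\Delta\phi\|^2\le C(\mathcal E(z)+Y)$. Finally,
\[
V-\|\phi\|^2\le V(\{x\in\Omega:z<3/4\})\le16\|\chi-z\|^2 .\qedhere
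\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume $R_k=1$. Then $W=W(\Omega,1)$ is the infimum of $\mathcal E$ over the real functions in $H_0^2(\Omega)$.

With the notation of Lemma \ref{L1}, let $w_\xi=(2\pi)^{n/2}e^{-ix\cdot\xi}f_\xi\in H_0^2(\Omega)$. We have
\[
\|\chi-w_\xi\|=(2\pi)^{n/2}\|g_\xi\|,\qquad\widehat w_\xi(\zeta)=(2\pi)^{n/2}\widehat f_\xi(\xi+\zeta).
\]
If $|\xi|<1/2$ and $|\zeta|\ge2$, then $b(\xi)\ge15/16$ and $a(\xi+\zeta)\ge|\zeta|^4/4$. By \eqref{id}, there is a $\xi$ with $|\xi|<1/2$ such that $w=w_\xi$ satisfies
\[
\|\chi-w\|^2+\int_{|\zeta|\ge2}|\zeta|^4|\widehat w|^2d\zeta\le CD(\Omega).
\]
The low frequencies are controlled by \eqref{heat}:
\[
\int_{|\zeta|<2}(|\zeta|^2+|\zeta|^4)|\widehat w|^2d\zeta\le40\|\chi-w\|^2+40\int\min\{1,|\zeta|^2\}|\widehat\chi|^2d\zeta\le CD(\Omega).
\]
Hence $W\le\mathcal E(\operatorname{Re}w)\le CD(\Omega)\le CVE_k$, by \eqref{ED}.

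Conversely, suppose $W\le cV$ with $c$ small. Take $u\in C_0^\infty(\Omega)$ with $\mathcal E(u)$ close to $W$, and let $\phi$ be given by Lemma \ref{L3}. Then $\|\phi\|^2\ge V/2$. Define $\rho$ by $\rho^n=V/\|\phi\|^2$, so that $0\le\rho-1\le2(V-\|\phi\|^2)/V\le1$. Lemma \ref{L2} with $N=0$ gives $MVE_k\le C\mathcal E(u)$. Let $\mathcal E(u)$ tend to $W$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Assume $R_k=1$ and let $d=\dist(\cdot,\partial\Omega)$. The set $\{x\in\Omega:d>1/2\}$ is bounded, because $V<\infty$. Mollifying its indicator function at radius $1/4$, we get a function
\begin{equation}\label{cut}
\phi_\Omega\in C_0^\infty(\Omega),\quad0\le\phi_\Omega\le1,\quad\phi_\Omega=1\text{ on }\Omega\cap\{d>3/4\},\quad|\nabla\phi_\Omega|+|\Delta\phi_\Omega|\le C .
\end{equation}
Thus $W(\Omega,1)\le CV_k$ in every dimension.

Now let $n\le3$ and $u\in C_0^\infty(\Omega)$. If a unit lattice cube $Q$ meets $\Omega\cap\{d<1\}$, then $u$ vanishes somewhere in the concentric cube $3Q$. The Sobolev and Poincar\'e inequalities then give
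\[
\sup_Qu^2\le C\int_{3Q}\big(|\nabla u|^2+|\nabla^2u|^2\big).
\]
So either this integral is at least $c\ge cV(\Omega\cap Q)$, or $|u|\le1/2$ on $Q$ and $V(\Omega\cap Q)\le4\int_{\Omega\cap Q}(1-u)^2$. Summing over these cubes gives $V_k\le C\mathcal E(u)$. Hence $V_k\le CW(\Omega,1)$, and Theorem \ref{T2} applies.
\end{proof}

For Theorem \ref{T3} we localize $D(\Omega)$ and then use the slicing, blow-up and concentration-compactness arguments familiar from the calculus of variations. The cut-off functions $\varphi$ below are real and smooth, and bounded together with their first and second derivatives. Put
\[
D(\Omega,\varphi)=L\int_\Omega\varphi^2+\sump\big(\|\Delta(\varphi u_j)\|^2-\|\varphi u_j\|^2\big),\qquad
p=\sump\big(u_j^2+|\nabla u_j|^2+(\Delta u_j)^2\big).
\]

\begin{lemma}\label{L4}
We have $D(\Omega,\varphi)\ge0$, and the integral of $p$ over any unit ball is at most $C$. If finitely many $\varphi_i$ satisfy $\sum_i\varphi_i^2=1$, then
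\begin{equation}\label{IMS}
D(\Omega)\ge\sum_iD(\Omega,\varphi_i)-C\sum_i\int\big(|\nabla\varphi_i|^2+|\Delta\varphi_i|^2\big)p .
\end{equation}
\end{lemma}

\begin{proof}
Bessel's inequality gives $\sum'|\widehat{\varphi u_j}|^2\le(2\pi)^{-n}\int_\Omega\varphi^2$. Hence, for $\Lambda>0$,
\begin{equation}\label{ber}
\sump\big(\Lambda\|\varphi u_j\|^2-\|\Delta(\varphi u_j)\|^2\big)\le L\Lambda^{1+\frac n4}\int_\Omega\varphi^2 .
\end{equation}
The case $\Lambda=1$ is the first assertion. Testing the equation for $u_j$ against $\varphi^2u_j$, we obtain
\[
\|\Delta(\varphi u_j)\|^2=\Gamma_j\|\varphi u_j\|^2+\|2\nabla\varphi\cdot\nabla u_j+u_j\Delta\varphi\|^2-2\int|\nabla\varphi|^2u_j\Delta u_j .
\]
It follows that
\begin{equation}\label{com}
\sump\|\Delta(\varphi u_j)\|^2\le\sump\Gamma_j\|\varphi u_j\|^2+C\int\big(|\nabla\varphi|^2+|\Delta\varphi|^2\big)p .
\end{equation}
Summing \eqref{com} over the $\varphi_i$ proves \eqref{IMS}.

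Next take $\varphi=\exp(-\varepsilon\sqrt{1+|x-y|^2})$ with $0<\varepsilon\le1$, so that $|\nabla\varphi|+|\Delta\varphi|\le C\varepsilon\varphi$. Let $X_0=\sum'\|\varphi u_j\|^2$ and $X_2=\sum'\|\Delta(\varphi u_j)\|^2$. The product rule and the inequality $\|\nabla v\|^2\le\|v\|\,\|\Delta v\|$ give $\int\varphi^2p\le C(X_0+X_2)$, with $C$ independent of $\varepsilon$. By \eqref{com},
\[
X_2\le X_0+C\varepsilon^2(X_0+X_2).
\]
Fix $\varepsilon=\varepsilon(n)$ so small that $X_2\le2X_0$. Then \eqref{ber} with $\Lambda=3$ gives $X_0\le3X_0-X_2\le C$. Thus $\int\varphi^2p\le C$, uniformly in $y$.
\end{proof}

We now define the least cost of a unit area of boundary. Let $\Pi=\{x_n<0\}$ and $Q_\ell=(-\ell,\ell)^n$. For $T\ge2$ and $\ell\ge2T$, put $A=Q_\ell\setminus Q_{\ell-T}$ and
\[
\vartheta(x)=\prod_{i=1}^n\beta\Big(\frac{\ell-|x_i|}T\Big),\qquad\varphi=\sin\frac{\pi\vartheta}2,\qquad\psi=\cos\frac{\pi\vartheta}2 .
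\]
Then $\varphi^2+\psi^2=1$, $\varphi\in C_0^\infty(Q_\ell)$, and $\psi=0$ near $\overline{Q_{\ell-T}}$. The first and second derivatives of $\varphi$ and $\psi$ are supported in $A$ and bounded by $C/T$. The shell $A$ can be covered by $C\ell^{n-1}T$ unit balls. For a nonempty open set $U$ of finite volume, define
\[
J(U,\ell,T)=\frac{D(U,\varphi)+L\,V((U\triangle\Pi)\cap A)}{(2\ell)^{n-1}},
\]
and set
\[
\tau(T)=\liminf_{\ell\to\infty}\ \inf_UJ(U,\ell,T),\qquad\tau=\liminf_{T\to\infty}\tau(T)\in[0,\infty].
\]

\begin{lemma}\label{L5}
We have $\limsup_{k\to\infty}\inf_\Omega s_k(\Omega)\le n\tau/M$.
\end{lemma}

\begin{proof}
Fix $U,\ell,T$ and a bounded open convex polytope $P_0$. Constants in $O(\cdot)$ may depend on these. Given a large $k$, let $P=tP_0$, where $MV(P)=k$. On each facet of $P$ draw a grid of $(n-1)$-cubes of side $2\ell$, and keep those at distance more than $3\ell$ from the other facets. The number $m$ of cubes kept satisfies
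\[
m(2\ell)^{n-1}=\Per(P)+O(t^{n-2}).
\]
They are the middle sections of disjoint isometric copies $Q_\ell^{(i)}$ of $Q_\ell$, and we choose each isometry to map $\Pi\cap Q_\ell$ onto $P\cap Q_\ell^{(i)}$. Let the superscript $(i)$ denote transport by the $i$-th isometry. With $\phi_P$ as in \eqref{cut}, put
\[
\Omega=\Big(P\setminus\bigcup_i\overline{Q_{\ell-T}^{(i)}}\Big)\cup\bigcup_i\big(U^{(i)}\cap Q_\ell^{(i)}\big),\qquad\phi=\phi_P\prod_i\psi^{(i)}\in C_0^\infty(\Omega).
\]

We apply Lemma \ref{L2} to $\phi$ and to all the functions $(\varphi u_j)^{(i)}\in H_0^2(\Omega)$, where $u_j$ runs over the eigenfunctions of $U$ with eigenvalue less than $1$. The first hypothesis follows from Bessel's inequality and $\phi^2+\sum_i(\varphi^{(i)})^2\le1$. Both $\|\phi\|^2$ and $V(\Omega)$ equal $V(P)+O(t^{n-1})$, and $m=O(t^{n-1})$. So the second hypothesis holds with some $\rho=1+O(1/t)$.

The set $S=\{x\in P:\dist(x,\partial P)<1\}\setminus\bigcup_iQ_{\ell-T}^{(i)}$ has volume at most $Cm\ell^{n-2}T+O(t^{n-2})$. Comparing the integrands inside the $Q^{(i)}_{\ell-T}$, on the shells, and outside the $Q_\ell^{(i)}$, we find
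\begin{gather*}
V(\Omega)-\|\phi\|^2-m\int_U\varphi^2\le m\,V((U\triangle\Pi)\cap A)+V(S),\\
\|\nabla\phi\|^2+\|\Delta\phi\|^2\le CV(S)+Cm\ell^{n-1}/T .
\end{gather*}
Lemma \ref{L2} therefore gives
\[
kE_k(\Omega)\le\Per(P)\big(J(U,\ell,T)+C/T+CT/\ell\big)+O(t^{n-2}).
\]
As $k\to\infty$ we have $R_k(\Omega)\to1$, $r(\Omega)/r(P)\to1$ and $k=MB_nr(P)^n$. Hence
\[
\limsup_{k\to\infty}\inf_\Omega s_k(\Omega)\le\frac{\Per(P_0)}{MB_nr(P_0)^{n-1}}\big(J(U,\ell,T)+C/T+CT/\ell\big).
\]
Take the infimum over $U$, then the lower limits as $\ell\to\infty$ and $T\to\infty$, and finally let $P_0$ approach a ball.
\end{proof}

We use the standard theory of sets of finite perimeter, for which we refer to \cite{Ma}.

\begin{lemma}\label{L6}
Let $\Omega_j$ be open sets of volume $B_nr_j^n$, where $r_j\to\infty$ and $D(\Omega_j)=O(r_j^{n-1})$. Along a subsequence, there are at most countably many sets $F^i$ of finite perimeter, each a limit in $L^1_{\rm loc}$ of translates of $r_j^{-1}\Omega_j$, such that
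\begin{equation}\label{inf}
\sum_iV(F^i)=B_n,\qquad\liminf_{j\to\infty}\frac{D(\Omega_j)}{r_j^{n-1}}\ge\tau\sum_i\Per(F^i).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $\Omega_j$ and $g=e^\Delta\chi$. By \eqref{heat},
\[
\|\chi-g\|^2+\|\nabla g\|^2\le CD(\Omega_j).
\]
For $1/3<t<2/3$, we have $|\chi-g|\ge1/3$ both on $\{1/3<g<2/3\}$ and on $\{g>t\}\triangle\Omega_j$. So these sets have volume at most $CD(\Omega_j)$. By the coarea formula and the Cauchy--Schwarz inequality, $\Per\{g>t\}\le CD(\Omega_j)$ for some such $t$. The sets $G_j=r_j^{-1}\{g>t\}$ thus have bounded perimeter, and $V(G_j\triangle r_j^{-1}\Omega_j)\to0$.

List unit lattice cubes covering $G_j$ up to a null set, with centers $y_j^1,y_j^2,\dots$, so that the volumes $m_j^i$ of their intersections with $G_j$ are nonincreasing in $i$. Then $m_j^i=O(1/i)$. For large $N$, the relative isoperimetric inequality in a cube gives, uniformly in $j$,
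\begin{equation}\label{tail}
\sum_{i>N}m_j^i\le(m_j^N)^{1/n}\sum_{i>N}(m_j^i)^{\frac{n-1}n}\le C(m_j^N)^{1/n}\Per(G_j)=O(N^{-1/n}).
\end{equation}
Pass to a subsequence along which each $G_j-y_j^i$ converges in $L^1_{\rm loc}$ to a set $F^i$ of finite perimeter, and each difference $y_j^i-y_j^{i'}$ either is eventually constant or tends to infinity. The first alternative defines an equivalence relation, and we retain one index from each class. The retained centers diverge from one another, so $\sum_iV(F^i)\le B_n$. Equality follows from \eqref{tail}.

Fix $T\ge2$ and a finite set $\mathcal I$ of retained indices, and let $F=F^i$ with $i\in\mathcal I$. By De Giorgi's theorem, $\Per(F)=\mathcal H^{n-1}(\partial^*F)$, and at each point of the reduced boundary $\partial^*F$ the blow-ups of $F$ and of its perimeter measure converge to a half-space $\Pi'$ and to the area measure of $\partial\Pi'$. So every small closed cube $Q$ of side $2\delta$, centered at that point and with a face parallel to $\partial\Pi'$, satisfies
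\[
V((F\triangle\Pi')\cap Q)<T^{-3}\delta^n,\qquad\frac12\le\frac{\mathcal H^{n-1}(\partial^*F\cap Q)}{(2\delta)^{n-1}}\le1+\frac1T .
\]
By Vitali's covering theorem for Hausdorff measures \cite[Theorem 1.10]{Fa}, a disjoint family of such cubes covers $\mathcal H^{n-1}$-almost all of $\partial^*F$. (The other alternative in that theorem, $\sum\delta^{n-1}=\infty$, is excluded by the lower density bound.) We choose finitely many of them with
\begin{equation}\label{vit}
\sum(2\delta)^{n-1}\ge(1-1/T)\Per(F).
\end{equation}
Do this for every $i\in\mathcal I$, translate the cubes by $y_j^i$, and dilate by $r_j$. For large $j$ all the resulting cubes are disjoint.

In suitable coordinates, each of these cubes is the closure of $Q_{\ell_0}$, where $\ell_0=\delta r_j$, and for large $j$ we have $V((\Omega_j\triangle\Pi)\cap Q_{\ell_0})<T^{-3}\ell_0^n$. Consider the disjoint shells $A=Q_\ell\setminus Q_{\ell-T}$ with $\ell=\ell_0-\nu T$, for integers $0\le\nu\le\ell_0/T^2$. For one of them,
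\[
V((\Omega_j\triangle\Pi)\cap A)\le\ell_0^{n-1}/T,\qquad\ell\ge(1-1/T)\ell_0 .
\]
The corresponding functions $\varphi$, one for each cube, together with the product of the functions $\psi$, have squares adding up to $1$. By Lemma \ref{L4}, each cube contributes at most $CT^{-2}\int_Ap\le C\ell_0^{n-1}/T$ to the error in \eqref{IMS}, and the term belonging to the product is nonnegative. Summing over the cubes, we get
\[
D(\Omega_j)\ge\sum\Big((2\ell)^{n-1}\inf_UJ(U,\ell,T)-C\ell_0^{n-1}/T\Big).
\]
Since $D(\Omega_j)\ge0$, \eqref{vit} now gives
\[
\liminf_{j\to\infty}\frac{D(\Omega_j)}{r_j^{n-1}}\ge\Big(\big(1-\tfrac1T\big)^{n-1}\tau(T)-\frac CT\Big)_+\big(1-\tfrac1T\big)\sum_{i\in\mathcal I}\Per(F^i).
\]
Let $T\to\infty$ and then let $\mathcal I$ exhaust the indices. The argument does not require $\tau$ to be finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $k_j\to\infty$, and let $\Omega_j$ be any sets with $s_{k_j}(\Omega_j)$ bounded. Dilate them so that $R_{k_j}(\Omega_j)=1$. Then $r_j=r(\Omega_j)\to\infty$, and \eqref{ED} gives
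\[
s_{k_j}(\Omega_j)\ge\frac{D(\Omega_j)}{MB_nr_j^{n-1}} .
\]
By Lemma \ref{L6} and the isoperimetric inequality, along a subsequence,
\begin{equation}\label{fin}
\liminf_{j\to\infty}s_{k_j}(\Omega_j)\ge\frac\tau{MB_n}\sum_i\Per(F^i)\ge\frac{n\tau}M\sum_i\Big(\frac{V(F^i)}{B_n}\Big)^{\frac{n-1}n}\ge\frac{n\tau}M .
\end{equation}
By the Corollary, $s_k$ is bounded for a ball. So \eqref{fin} shows that $\tau<\infty$. Applied to almost minimizing sets, it also shows that $\liminf_k\inf_\Omega s_k(\Omega)\ge n\tau/M$. In view of Lemma \ref{L5}, the limit $\sigma_n$ exists and equals $n\tau/M$. Theorem \ref{T1} gives $\sigma_n\ge1/3$, and in particular $\tau>0$.

If $s_{k_j}(\Omega_j)\to\sigma_n$, equality holds throughout \eqref{fin}. By strict concavity, only one $F^i$ has positive volume, and this volume is $B_n$. By the equality case of the isoperimetric inequality, that set is a unit ball up to a null set. Since the sets $r_j^{-1}\Omega_j$ also have volume $B_n$, the local convergence of their translates is convergence in $L^1(\R^n)$. Thus every subsequence of the sequence $\Omega_k$ in the theorem has a further subsequence that converges in measure to a ball after translations, and the assertion follows.
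\end{proof}

\end{document}
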